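\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\pr}{{\cal P}}
\newcommand{\Hm}{{\cal H}}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\Cy}{{\cal C}}
\newcommand{\Lm}{\mathfrak{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\epsilon}
\newtheorem{result}{Result}
\begin{document}
\title{Deformations of the perfect fluid bracket\\ by the Clebsch potential approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clebsch potentials are used to find how the Poisson bracket of a perfect fluid with entropy,
in three space dimensions, can be deformed. Three things are shown.
The first is that the bracket is not rigid: every nonzero function of the entropy and potential
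vorticity gives an exact nontrivial deformation, whose Jacobi identity is the inviscid Burgers
equation and whose equations of motion are Lorentz covariant.
The second is a classification, to all orders, of the formal local deformations on generic flows:
the leading term is always given by such a function, and away from its zeros the only further
invariant is a Moyal parameter.
The third is that on generic flows a deformation can be removed by a change of variables
exactly when the total particle number and total entropy persist as Casimirs.
\end{abstract}
{\scriptsize\tableofcontents}

\section{Introduction}\label{intro}
\subsection{Motivation}
Roberts \cite{roberts} obtained the Dirac bracket of a perfect fluid from its Clebsch momenta.
On adding terms linear in the expansion to the Lagrangian he found that the constraints,
and therefore the bracket, did not change. He left higher terms aside.
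The question here is whether the bracket can be changed at all,
at any order and whether or not a Lagrangian is given.
It can: Results \ref{rburgers} and \ref{rcov} give an infinite family of new brackets in closed form.
On generic flows Results \ref{rred} and \ref{rclass} classify the possible changes,
and Result \ref{rrigid} gives the necessary and sufficient condition
for Roberts' conclusion to hold at all orders.

\subsection{Methodology}
First particle number and entropy are given a nonzero bracket with each other,
and the Jacobi identity is solved exactly.
Then the potential vorticity is used as one of the Clebsch potentials.
This reduces the general problem to one about Lie brackets on a plane,
whose coordinates are the entropy and the potential vorticity.
The general tools are borrowed: invariant variational bicomplexes \cite{anderson,AP},
the use of a pure weight to replace a complex by its cohomology (see \cite{CH}),
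deformation theory by graded Lie algebras \cite{GM,yekutieli},
and the work of Kirillov \cite{kirillov} and Vey \cite{vey} on brackets of functions.

\subsection{Other approaches to fluid brackets}
Besides \cite{roberts}, the nearest earlier work falls under {\bf six} heads.
The {\it first} is the undeformed bracket, which goes back to Landau \cite{landau}
and to Morrison and Greene \cite{MG}; for relativistic fluids see \cite{schutz,HK,brown}.
The {\it second} is that in one space dimension all gradient deformations of a nondegenerate
bracket of hydrodynamic type are trivial \cite{getzler,DMS,DZ};
the same question in more dimensions is asked in \cite{FNS}.
The {\it third} is the case of a single field in several dimensions,
where the Poisson cohomology is known and large \cite{CCS1,casati26},
and where normal forms are known in two dimensions \cite{CCS2}.
The cohomology found in \S\ref{coh} has a similar shape.
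The {\it fourth} is Casati's low order computations in two dimensions,
for two fields and for incompressible flow \cite{casati}.
The {\it fifth} is the bracket of an anomalous fluid at zero temperature \cite{MAN},
which becomes the usual one when there is no external field.
The {\it sixth}, and the closest physically, is Wiegmann's fluid action with a Wess--Zumino term
\cite{wiegmann}. Its equations of motion are the linear member of the family in \S\ref{cov},
and those equations are not claimed as new.
I know of no earlier classification of the deformations of the bracket of a three dimensional fluid with entropy.

\subsection{Conventions}
Spacetime is flat with signature $-+++$.
The symbols $n,s,h,T,\pr$ denote the number density, entropy per particle,
enthalpy per particle, temperature and pressure; $V^a$ is the unit flow vector and $W_a=hV_a$.
Forms are spatial unless otherwise stated, and a density is identified with a three-form.
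A vector acts on a function by differentiation, and $L_\xi$ is the Lie derivative.
Integrals over space are taken modulo divergences.
An expression is {\it local} if it is a smooth function of position,
the fields and finitely many of their spatial derivatives.
A {\it deformation} of a bracket $P_0$ is a formal series $P_0+\ep P_1+\ep^2P_2+\dots$
of local skew brackets which obeys the Jacobi identity.
Two deformations are {\it equivalent} if they are related by a local change of fields
$u\to u+\ep u_1+\dots$, and a deformation equivalent to $P_0$ is {\it trivial}.
A {\it Casimir} is a functional whose bracket with every functional vanishes.

\section{The perfect fluid}\label{pf}
The Lagrangian is $\pr$, varied by the first law, with five potentials \cite{schutz}
\be
W_a=\sigma_{,a}+\theta s_{,a}+\eta y_{,a},\qquad
\delta\pr=-nV^a\delta W_a-nT\delta s.
\label{law}
\ee
Momenta are taken with respect to coordinate time, where \cite{roberts} uses proper time.
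With $\rho=nV^0$ they are
\be
\Pi^\sigma=-\rho,\qquad \Pi^s=\theta\Pi^\sigma,\qquad \Pi^y=\eta\Pi^\sigma,\qquad \Pi^\theta=\Pi^\eta=0.
\label{mom}
\ee
The constraints in (\ref{mom}) are second class and eliminate $\theta,\eta$ and their momenta.
In the Dirac bracket $\sigma,s,y$ and their momenta remain canonical pairs.

The physical fields are $m=\rho W$, $\rho$ and $\varsigma=\rho s$.
The gradient $(\xi,a,b)$ of a functional of them is defined by
\be
\delta F=\int(\xi\cdot\delta m+a\,\delta\rho+b\,\delta\varsigma)
=\int(\xi\cdot\delta m+c\,\delta\rho+\rho b\,\delta s),\qquad c\equiv a+sb.
\label{grad}
\ee
Write $X=\{\,\cdot\,,F\}$ for the flow of $F$, and put $\D=X+L_\xi$.
The canonical relations give
\be
\D\sigma=-c,\qquad \D\theta=b,\qquad \D s=\D\eta=\D y=0,\qquad \D\rho=0,
\label{flow}
\ee
so that $\D W=-dc+b\,ds$. Hence the physical fields close on the bracket $P_0$,
\be
\{F_1,F_2\}_0=-\int\Big(m\cdot[\xi_1,\xi_2]+\rho(\xi_1a_2-\xi_2a_1)+\varsigma(\xi_1b_2-\xi_2b_1)\Big).
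\label{P0}
\ee
The potential vorticity $q$ of Ertel \cite{ertel} and the helicity per particle $\chi$ are defined by
\be
\rho q=ds\w dW,\qquad \rho\chi=W\w dW.
\label{qchi}
\ee
With only the three potentials $\sigma,\theta,s$ one has $q=0$,
which is why the pair $\eta,y$ is kept.

\section{The explicit deformed bracket}\label{explicit}
Let $g(s,q,\chi)$ be a smooth function and put
\be
\{F_1,F_2\}_g=\{F_1,F_2\}_0+\int\rho\,g\,\beta_{12},\qquad
\beta_{12}\equiv a_1b_2-a_2b_1=c_1b_2-c_2b_1.
\label{Pg}
\ee
The only change is that $\{\rho(x),\varsigma(x')\}=\rho g\,\delta(x-x')$.
The flow of a functional is now
\be
\D\rho=\rho gb,\qquad \D s=-gc,\qquad \D W=-dc+b\,(ds-gW).
\label{gflow}
\ee

The Jacobi expression $J=\sum_{\rm cyc}\{\{F_1,F_2\}_g,F_3\}_g$ depends only on the gradients of the $F_i$,
so these can be taken linear, with compactly supported gradients.
Then $\{F_1,F_2\}_0$ is linear, with $a_{12}=\xi_2a_1-\xi_1a_2$ and $b_{12}=\xi_2b_1-\xi_1b_2$.
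As $P_0$ obeys the Jacobi identity,
\be
J=\sum_{\rm cyc}\int\Big(\rho g\,(a_{12}b_3-a_3b_{12})+\beta_{12}X_3(\rho g)\Big).
\ee
In the cyclic sum of the first term the parts containing $\xi_3$ add up to $-\rho g\,\xi_3\beta_{12}$.
Integration by parts gives
\be
J=\sum_{\rm cyc}\int\beta_{12}\,\D_3(\rho g).
\label{J}
\ee
Now $\sum_{\rm cyc}\beta_{12}a_3=\sum_{\rm cyc}\beta_{12}b_3=0$,
so terms of $\D(\rho g)$ in which $a$ or $b$ is undifferentiated do not contribute.
Let $\simeq$ denote equality up to such terms. From (\ref{gflow})
\be
\D\rho\simeq0,\quad \D s\simeq0,\quad \D\,ds\simeq-g\,dc,\quad
\D W\simeq-dc,\quad \D\,dW\simeq db\w(ds-gW),
\ee
and substitution in (\ref{qchi}) gives
\be
\rho\,\D\chi\simeq-(dc\w dW+ds\w db\w W),\qquad \D q\simeq g\,\D\chi.
\ee
Thus $q$ and $\chi$ vary through the same expression, and (\ref{J}) becomes
\be
J=-\sum_{\rm cyc}\int(g_\chi+g\,g_q)\,\beta_{12}\,(dc_3\w dW+ds\w db_3\w W).
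\ee
This vanishes if $g_\chi+gg_q=0$. For the converse take $b_1=b_3=a_2=0$, which leaves
$J=-\int(g_\chi+gg_q)\,b_2\,(a_1da_3-a_3da_1)\w dW$.
Here $a_1,a_3,b_2$ are arbitrary, and any values of $s,q,\chi$ occur at a point where $dW\ne0$.
This proves
\begin{result}\label{rburgers}
The bracket (\ref{Pg}) obeys the Jacobi identity if and only if $g$ solves the inviscid Burgers equation
\be
g_\chi+g\,g_q=0.
\label{burgers}
\ee
\end{result}
The solution with an arbitrary smooth initial value $\Phi(s,q)$ at $\chi=0$ is given by
\be
g=\Phi(s,\,q-\chi g),
\label{sol}
\ee
on any branch where $1+\chi\Phi_q(s,q-\chi g)\ne0$, as implicit differentiation shows.
Lagrange inversion gives the formal series
\be
g=\sum_{j\ge0}\frac{(-\chi)^j}{(j+1)!}\,\p_q^j\big(\Phi^{j+1}\big)=\Phi-\chi\Phi\Phi_q+\dots
\label{series}
\ee
For $\Phi=\ep^k\varphi(s,q)$ this is a deformation defined for all flows with $\rho>0$.
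If $\varphi$ is polynomial in $q$ then each term is polynomial in the derivatives of the fields.
The cases $\Phi=\kappa q$ and $\Phi=\kappa q^2$ are
\be
g=\frac{\kappa q}{1+\kappa\chi},\qquad\qquad
g=\frac{4\kappa q^2}{\big(1+\sqrt{1+4\kappa q\chi}\,\big)^2},
\ee
of which the second preserves parity.
Constant $\Phi$ gives a linear bracket of the kind familiar from non-abelian fluids \cite{JNPP}.

\section{The covariant fluid with particle creation}\label{cov}
Keep the Hamiltonian density of the perfect fluid, $\Hm=\rho W^0-\pr$,
expressed as usual through $m,\rho,\varsigma$.
With $\gamma=V^0$ and three-velocity $v$, the first law (\ref{law}) gives
\be
\delta\Hm=v\cdot\delta m+\frac{h}{\gamma}\,\delta\rho+\frac{\rho T}{\gamma}\,\delta s,
\ee
so that $\xi=v$, $c=h/\gamma$ and $b=T/\gamma$.
In the rest of this section forms are on spacetime, and ${\rm vol}=dt\w d^3x$.
The first two of (\ref{gflow}) become
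\be
(nV^a)_{,a}=nTg,\qquad \iota_V(ds-gW)=0.
\label{eom1}
\ee
The left side of the third is the spatial part of
$L_{V/\gamma}W=\gamma^{-1}\iota_VdW-d(h/\gamma)$.
So the third is the spatial part of
\be
\iota_VdW=T\,(ds-gW),
\label{eom2}
\ee
and the contraction of (\ref{eom2}) with $V$ holds by (\ref{eom1}).
The perfect fluid stress $T^a{}_b=nV^aW_b+\pr\delta^a_b$ has divergence
\be
T^a{}_{b,a}=W_b\,(nV^a)_{,a}+n\,(\iota_VdW)_b-nTs_{,b}.
\ee
Given the first of (\ref{eom1}), and $T>0$, the other equations are therefore equivalent to $T^a{}_{b,a}=0$.

Neither $q$ nor $\chi$ is a Lorentz scalar, so it remains to interpret (\ref{sol}).
By (\ref{eom1}) and (\ref{eom2}), $\iota_V$ annihilates $(ds-gW)\w dW$. Hence for some $Q$
\be
(ds-gW)\w dW=Q\;\iota_{nV}{\rm vol}.
\label{Q}
\ee
Restriction to $t={\rm constant}$ gives $Q=q-\chi g$.
Restriction to the rest space of $V$, on which $W$ vanishes, gives $Q=2h\,\omega^as_{,a}/n$,
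where the vorticity $\omega^a$ is half the curl of the velocity in the rest frame.
This is the relativistic potential vorticity \cite{katz}.
So (\ref{sol}) says that $g=\Phi(s,Q)$, which proves
\begin{result}\label{rcov}
For every smooth $\Phi$ the Lorentz covariant equations
\be
T^a{}_{b,a}=0,\qquad (nV^a)_{,a}=nT\,\Phi(s,Q),\qquad Q=\frac{2h}{n}\,\omega^as_{,a},
\label{coveq}
\ee
are Hamilton's equations for the perfect fluid energy and the bracket (\ref{Pg}),
on each regular branch of (\ref{sol}).
\end{result}
Equations (\ref{eom2}) and (\ref{Q}) give $dW\w dW=2nTQ\,{\rm vol}$.
For $\Phi=\kappa Q$ the creation rate is thus $\frac12\kappa\,dW\w dW$,
as in Wiegmann's fluid \cite{wiegmann}.

\section{Five Clebsch potentials for a generic flow}\label{generic}
Fix an open rectangle $\Sigma$ in the $(s,q)$ plane, possibly unbounded, which does not meet $q=0$.
A flow is called {\it generic} at a point if
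\be
\rho>0,\qquad (s,q)\in\Sigma,\qquad ds\w dq\ne0.
\label{gen}
\ee
Let $U$ be the space of positions and infinite jets of the physical fields which obey (\ref{gen}).
From now on local expressions need only be smooth on $U$.
This is like the use of transformations singular in the gradients in \cite{DZ}.
Anything defined for all flows restricts to $U$,
so a deformation which is nontrivial on $U$ is nontrivial in the ordinary sense.

The shape of $U$ is found by using $q$ as a field in place of $\rho=ds\w dW/q$.
The only conditions on derivatives are that $\nabla s,\nabla q$ are independent
and that $\nabla s\cdot{\rm curl}\,W$ has the sign of $q$.
Orthonormalizing $\nabla s,\nabla q$ gives a frame in $SO(3)$.
The first component of ${\rm curl}\,W$ in this frame can be exchanged for
$\lambda=|\nabla s\cdot{\rm curl}\,W|$. Divide the remaining jet coordinates of $W$ by $\lambda$. Then
\be
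U=\Sigma\times Y,\qquad Y=\{\lambda>0\}\times SO(3)\times\R^\infty,
\label{shape}
\ee
and multiplying $W$ by a positive constant at fixed $s,q$ changes only $\lambda$.

Now choose the potential $y$ to be $q$, so that
\be
W=d\sigma+\theta\,ds+\eta\,dq,\qquad \rho=q^{-1}ds\w d\eta\w dq.
\label{five}
\ee
This choice is preserved by (\ref{flow}), since $\D q=0$.
Let $\tilde U$ be the space of positions and jets of $\sigma,\theta,s,\eta,q$ which (\ref{five}) maps into $U$.
For any function $C$ on $\Sigma$ the {\it relabelling}
\be
\sigma\to\sigma+C,\qquad \theta\to\theta-C_s,\qquad \eta\to\eta-C_q
\label{relabel}
\ee
leaves the physical fields unchanged.

Put $e=\nabla s\times\nabla q/\rho$, so that $ds\w dq\w\alpha=\rho\,\alpha(e)$ for any one-form $\alpha$.
Let $e_1,e_2$ be the vectors orthogonal to $e$ and dual to $ds,dq$.
To give potentials for a flow is the same as to give a solution of $e\sigma=W(e)$,
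because then $\theta=W(e_1)-e_1\sigma$ and $\eta=W(e_2)-e_2\sigma$.
The numbers $e_1^ie_2^je^l\sigma$ are coordinates for the jet of $\sigma$,
and the equation fixes exactly those with $l\ge1$. Hence
\be
S_{ij}=e_1^ie_2^j\sigma,\qquad i,j\ge0,
\label{S}
\ee
are free coordinates on the fibres of $\tilde U\to U$.
Relabelling adds $\p_s^i\p_q^jC$ to $S_{ij}$.

Relabellings are generated by Ertel's functionals, which can be written
\be
Z_C=\int\rho f(s,q)=\int q^{-2}C\;ds\w dq\w W,\qquad C=f-qf_q.
\label{Z}
\ee
The two integrands differ by the exterior derivative of $(f/q)\,ds\w W$, and every smooth $C$ occurs.
Varying the first, with (\ref{qchi}) and $C_q=-qf_{qq}$, gives the gradient
\be
\xi=\frac{C_q}{q}\,e,\qquad c=C-W(\xi),\qquad b=C_s+\frac{C_q}{q}\,\frac{dq\w dW}{\rho}.
\label{Zgrad}
\ee
In particular $Z_C$ determines $C$.
From (\ref{five}), $e\eta=-q$ and $\rho\,e\theta=dq\w dW$.
Then (\ref{flow}) shows that the flow of $Z_C$ is relabelling by $-C$.
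So $Z_C$ is a Casimir of $P_0$.

\section{The Poisson cohomology}\label{coh}
A local $p$-vector is the integral of an expression which is skew, multilinear and differential in $p$ gradients.
Such objects act on $p$ functionals. They form a graded Lie algebra $\Lm$ under the Schouten bracket,
which is the Nijenhuis--Richardson bracket of these multilinear maps.
The differential is $\p_0=[P_0,\,\cdot\,]$, and $H^p$ denotes its cohomology on $p$-vectors.

For compactly supported functions on $\Sigma$ define
\be
\langle A,B\rangle=\int_\Sigma AB\;q^{-2}\,ds\,dq.
\label{pairing}
\ee
Call a skew $p$-linear differential operator $\Lambda$ on $\Sigma$ {\it cyclic} if
$\langle\Lambda(A_1,\dots,A_p),A_{p+1}\rangle$ is skew in all its arguments.
Let $\Cy^p$ be the space of cyclic operators; thus $\Cy^1$ consists of the skew-adjoint ones.
The groups $H^p$ are related to the $\Cy^p$ in {\bf four} steps.

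The algebraic Poincar\'e lemma \cite{anderson} is used twice. It concerns forms in the independent variables
whose coefficients are multilinear differential expressions in at least one arbitrary function,
and it says that for these the total exterior derivative has no cohomology below the top degree.
Its homotopy formula is an integration by parts, so it keeps coefficients local and respects scaling weights.

The {\it first} step is to regard multivectors as forms.
Let $\K$ be the complex of forms on $\tilde U$ which are invariant under all relabellings.
Its differential is $\bd=d+\delta$, where $d$ is the total spatial derivative and $\delta$ varies the potentials.
As $ds,d\eta,dq$ are independent, (\ref{flow}) is a pointwise linear bijection
between gradients $(\xi,a,b)$ and variations of the five potentials.
This bijection commutes with relabelling.
So local $p$-vectors are the same as invariant forms of degree three in space and $p$ in the variations, modulo $d$.
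The flows of linear functionals represent the bracket (\ref{P0}).
Evaluated on them, Cartan's formula for $\delta$ is the defining formula for $\p_0$, up to an overall sign.
Now project $\K$ onto its part of spatial degree three, modulo $d$.
By the lemma the kernel is $d$-acyclic in every positive degree in the variations,
so it has no cohomology in total degree three or more. Therefore
\be
H^p=H^{p+3}(\K).
\label{descent}
\ee

The {\it second} step is to compute $H(\K)$. The one-forms
\be
\Psi_{ij}=\bd S_{ij}-S_{i+1,j}\,\bd s-S_{i,j+1}\,\bd q
\ee
are invariant, and they obey
\be
\bd\Psi_{ij}=\bd s\w\Psi_{i+1,j}+\bd q\w\Psi_{i,j+1}.
\label{structure}
\ee
Together with the one-forms on $U$ they are a coframe on $\tilde U$.
Relabelling shifts any finite set of the $S_{ij}$ arbitrarily,
so the coefficients of an invariant form do not depend on them.
Hence $\K$ consists of the forms on $\Sigma\times Y$ with the $\Psi_{ij}$ adjoined.
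The forms on $Y$ can be replaced by their cohomology, which by (\ref{shape}) is $\R$ in degrees $0$ and $3$.
Indeed radial contraction and the Green operator of $SO(3)$ give a homotopy
which does not involve $s,q$ or the $\Psi_{ij}$.

What is left is the complex of forms on $\Sigma$ with the $\Psi_{ij}$ adjoined.
By (\ref{structure}) its differential is the total exterior derivative on $\Sigma$,
with $\Psi_{ij}$ standing for $\p_s^i\p_q^j$ of an arbitrary function.
The part with no factor $\Psi$ has only the constants as cohomology.
By the lemma, the part with $l\ge1$ factors has cohomology only in total degree $l+2$.
There it consists of skew $l$-linear densities modulo divergences.
Integration by parts writes each of these uniquely as
$\langle\Lambda(A_1,\dots,A_{l-1}),A_l\rangle$ with $\Lambda\in\Cy^{l-1}$.
Its product with the class of $SO(3)$ has degree at least six. So (\ref{descent}) gives
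\be
H^1=\Cy^1,\qquad H^2=\Cy^2.
\label{H12}
\ee

The {\it third} step is to identify $\Lambda$.
Take the form which represents $\Lambda\in\Cy^p$, for any $p\ge1$,
and contract it with the flows of $Z_{A_1},\dots,Z_{A_p}$.
The flow of $Z_A$ annihilates $\bd s$ and $\bd q$, and sends $\Psi_{ij}$ to $-\p_s^i\p_q^jA$.
Up to normalization and a $\bd$-exact term the result is
$q^{-2}\Lambda(A_1,\dots,A_p)\,\bd s\w\bd q\w\Psi_{00}$.
The spatial part of $\bd s\w\bd q\w\Psi_{00}$ is $ds\w dq\w W$.
By (\ref{Z}) the corresponding $p$-vector $G$ therefore satisfies
\be
G(Z_{A_1},\dots,Z_{A_p})=Z_{\Lambda(A_1,\dots,A_p)}.
\label{eval}
\ee
An exact multivector vanishes on Casimirs, so (\ref{eval}) holds for the whole class of $G$.
It follows that $\Cy^p\to H^p$ is injective for all $p\ge1$.
It also follows that the Schouten bracket of classes is the Nijenhuis--Richardson bracket of operators on $\Sigma$.

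The {\it fourth} step is to keep track of a weight.
Multiplying $\sigma,\theta,\eta$ by a constant $r>0$ fixes $s,q$ and acts by
\be
\begin{gathered}
(m,\rho,\varsigma)\to(r^2m,r\rho,r\varsigma),\qquad (\xi,a,b)\to(\xi,ra,rb),\\
\lambda\to r\lambda,\qquad \Psi_{ij}\to r\Psi_{ij}.
\end{gathered}
\ee
Say that a multivector has {\it weight} $\nu$ if its form is multiplied by $r^{\nu+2}$.
On $p$-vectors this action is $r^{2p}$ times the one induced by the change of fields,
which preserves the Schouten bracket. So weights add under that bracket, and $P_0$ has weight zero.
In a form of weight $\nu$, a term with $l$ factors $\Psi$ contains $\lambda$ only through
$\lambda^{\nu+2-l}$ or $\lambda^{\nu+2-l}\,\bd\lambda/\lambda$.
These two span an acyclic complex unless $l=\nu+2$.
Repeating the first two steps for forms of a fixed weight $\nu\ge0$ thus gives
\be
H^p_\nu=0\quad\mbox{for }p<\nu+1,\qquad\qquad H^p_\nu=\Cy^p\quad\mbox{for }p=\nu+1.
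\label{pure}
\ee

\section{The general deformed bracket}\label{general}
Let $\Lm'\subset\Lm$ be spanned, for all $\nu\ge0$, by the $p$-vectors of weight $\nu$ with $p<\nu+1$
and the closed $p$-vectors of weight $\nu$ with $p=\nu+1$.
It is preserved by $\p_0$. It is a subalgebra because $p-1$ and $\nu$ both add under the bracket.
Send the elements with $p<\nu+1$ to zero and the others to their classes.
This gives two morphisms of differential graded Lie algebras
\be
\Lm\ \longleftarrow\ \Lm'\ \longrightarrow\ \Cy=\bigoplus_{p\ge1}\Cy^p,
\label{zigzag}
\ee
where $\Cy$ has zero differential.

By (\ref{pure}) the right arrow is an isomorphism on cohomology.
Such a morphism induces a bijection between the gauge classes of formal solutions
of the Maurer--Cartan equation \cite{GM,yekutieli}.
In $\Lm'$ these solutions are the deformations whose corrections lie in $\Lm'$.
In $\Cy$ they are the formal cyclic Lie brackets.

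By (\ref{H12}) and (\ref{eval}) the left arrow is bijective on $H^1$ and $H^2$ and injective on $H^3$.
That is enough for it to induce a bijection too, by the following standard inductions.

Suppose that the corrections of a deformation lie in $\Lm'$ below order $\ep^N$.
The Jacobi identity gives $\p_0P_N=-\frac12\sum_{0<i<N}[P_i,P_{N-i}]$, which lies in $\Lm'$.
By injectivity on $H^3$ it equals $\p_0G$ for some $G\in\Lm'$.
By surjectivity on $H^2$ the closed bivector $P_N-G$ is an element of $\Lm'$ plus some $\p_0X$.
The change of fields generated by $\ep^NX$ removes $\p_0X$.
So every deformation is equivalent to one in $\Lm'$.

Next suppose that two deformations $P,P'$ in $\Lm'$ are related by a change of fields
with generator $\ep^NX+\dots$ in $\Lm$. Then $\p_0X\in\Lm'$.
Injectivity on $H^2$ and surjectivity on $H^1$ give $X=X'+\p_0F$ with $X'\in\Lm'$.
The flow of $\ep^N[P,F]$ preserves $P$.
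Composing with the inverses of this flow and of the flow of $\ep^NX'$ raises $N$.
So $P$ and $P'$ are equivalent within $\Lm'$.
Both inductions converge as series in $\ep$. This proves
\begin{result}\label{rred}
On generic flows, equivalence classes of deformations of the perfect fluid bracket correspond one to one
with classes of formal bidifferential Lie brackets $\Lambda=\ep\Lambda_1+\ep^2\Lambda_2+\dots$
on $C^\infty(\Sigma)$ for which (\ref{pairing}) is invariant.
Two such brackets are identified if they are related by $\exp(\ep R_1+\ep^2R_2+\dots)$,
with each $R_i$ a skew-adjoint differential operator.
\end{result}

The brackets of \S\ref{explicit} can now be located.
The $j$th term of (\ref{series}) gives a bivector of weight $j+1$.
The term $j=0$ is closed, by the Jacobi identity at first order in $\Phi$.
So the deformation lies in $\Lm'$, and only $\int\rho\Phi\beta_{12}$ survives in $\Cy$.
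Put $w=\Phi/q$ and insert the gradients (\ref{Zgrad}) of $Z_A$ and $Z_B$:
\be
\begin{split}
\int\rho\,\Phi\,\beta_{12}
&=\int w\,\big[(A\,dB-B\,dA)\w dW+dA\w dB\w W\big]\\
&=\int\big[3w\,dA\w dB+dw\w(A\,dB-B\,dA)\big]\w W.
\end{split}
\ee
Write $(A,B)=A_sB_q-A_qB_s$. By (\ref{Z}) and (\ref{eval}) the corresponding Lie bracket is
\be
[A,B]_\Phi=q^2\big[\,3w\,(A,B)+A\,(w,B)-B\,(w,A)\,\big].
\label{plane}
\ee
It is cyclic, since
$\langle[A,B]_\Phi,C\rangle=\int w\,(A\,dB\w dC+B\,dC\w dA+C\,dA\w dB)$.
The leading term of $\Lambda$ is unchanged by equivalence, and (\ref{plane}) determines $\Phi$.
Hence the deformations with $\Phi=\ep^k\varphi$, $\varphi\not\equiv0$,
are nontrivial and pairwise inequivalent.

\section{Lie brackets on the plane}\label{lie}
The first nonzero term $\Lambda_k$ of a formal Lie bracket is itself a Lie bracket.
Kirillov's theorem \cite{kirillov} says that a bidifferential Lie bracket on the smooth functions on a manifold
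has the form $\pi(dA,dB)+A\,uB-B\,uA$, with $\pi$ a bivector field and $u$ a vector field.
Subtract from $\Lambda_k$ the bracket $[\,,]_\varphi$ with the same $\pi$.
The remainder is cyclic and has the form $q^2(A\,uB-B\,uA)$, with a new $u$.
Its pairing with $A$ must vanish, so
\be
\int B\,(A^2\,{\rm div}\,u+3A\,uA)\,ds\,dq=0
\ee
for all $A,B$. This forces $u=0$. Therefore
\be
\Lambda_k=[\,,]_\varphi\quad\mbox{for a unique smooth }\varphi(s,q).
\label{leading}
\ee

Suppose now that $\varphi$ has no zero in $\Sigma$, and put $w=\varphi/q$.
Replace each function $A$ by $w^{1/3}A$, and replace $q$ by
\be
z=\frac13\int_{q_0}^q w^{-2/3}q^{-2}\,dq,
\ee
with $q_0$ fixed. Then (\ref{pairing}) becomes $3\int AB\,ds\,dz$,
and $[\,,]_\varphi$ becomes the canonical bracket $\Delta=\p_s\otimes\p_z-\p_z\otimes\p_s$.
For any real formal series $\tau=\ep\tau_1+\ep^2\tau_2+\dots$ there is the Moyal Lie bracket \cite{moyal}
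\be
M_\tau=\sum_{j\ge0}\frac{\tau^j}{(2j+1)!}\,\Delta^{2j+1}.
\label{moyal}
\ee
It is cyclic, because the symbol $\zeta_1\w\zeta_2$ of $\Delta$ is totally skew
when $\zeta_1+\zeta_2+\zeta_3=0$.

Two facts about the differential cochains of $\Delta$, with coboundary $\p_\Delta$, are needed.
\begin{itemize}
\item[(i)] Every derivation is an inner one plus a constant multiple of $1-z\p_z$.
\item[(ii)] The second cohomology is one dimensional, and is spanned by $\Delta^3$.
\end{itemize}
These are classical in substance \cite{vey,gutt}, and on the plane the proof is short.
Write cochains as polynomials in anticommuting symbols $f_{ij}$,
which stand for $\p_s^i\p_z^j$ of an argument, with coefficients $A(s,z)$. Then
\be
\p_\Delta A=f_{10}A_z-f_{01}A_s,\qquad
\p_\Delta f_{ij}=f_{10}f_{i,j+1}-f_{01}f_{i+1,j}-\p_s^i\p_z^j(f_{10}f_{01}).
\ee
The complex is a product of three factors.
The coefficients together with $f_{10},f_{01}$ form the de Rham complex of a contractible domain.
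The second factor has the one closed generator $f_{00}-zf_{01}$.
The $f_{ij}$ with $i+j\ge2$ form the cochain complex of the Lie algebra of power series
which begin at second order.
The quadratics form ${\rm sl}(2)$, which acts semisimply and is trivial on cohomology,
so only its invariants count in this last factor.
There is no invariant in degree one, and in degree two the invariants are spanned by the $\Delta^l$ with $l\ge3$ odd.
With $x_1=\zeta_2\w\zeta_3$ and cyclically, $\Delta^l$ is closed exactly when
\be
\sum_{\rm cyc}\big[x_1(x_2-x_3)^l+(x_2-x_3)\,x_1^l\big]=0.
\ee
This is an identity for $l=3$.
At $(x_1,x_2,x_3)=(1,2,3)$ the left side is $2^{l+2}-3^l-5$, which is negative for $l\ge5$.
Both (i) and (ii) follow.

A cyclic coboundary $\p_\Delta R$ can always be obtained from a skew-adjoint $R$.
To see this, note that the skew-adjoint part of $R$ has a cyclic coboundary, so take $R$ self-adjoint.
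The condition $\langle\p_\Delta R(A,B),B\rangle=0$ then reads $\Delta(RB,B)=0$,
or after polarization $\Delta(RA,B)=\Delta(A,RB)$.
Taking $B=s$ and $B=z$ shows that $R$ has order zero, and then $\Delta(RB,B)=0$ shows that it is constant.
By (i) a constant has the same coboundary as a multiple of the skew-adjoint operator $z\p_z+\frac12$.

The bracket $\Lambda$ can now be brought to the form $\ep^kM_\tau$.
Suppose that $\ep^{-k}\Lambda$ agrees with some $M_\tau$ below order $\ep^N$.
Their difference at order $\ep^N$ is a cyclic cocycle.
By (ii) it is a multiple of $\Delta^3$ plus $\p_\Delta R$, and $R$ can be taken skew-adjoint.
The first part is absorbed in $\tau_N$ and the second is removed by the transformation generated by $\ep^NR$.

The series $\tau$ is unique.
Suppose that $\exp(\ep^NR+\dots)$ carries $M_\tau$ to $M_{\tau'}$.
Then $\tau$ and $\tau'$ agree below order $\ep^N$, and $\p_\Delta R=\pm(\tau_N-\tau'_N)\Delta^3/6$.
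By (ii) both sides vanish.
By (i) the skew-adjoint derivation $R$ is inner, say $R=\Delta(C,\,\cdot\,)$.
Composing with the automorphism $\exp(-\ep^NM_\tau(C,\,\cdot\,))$ of $M_\tau$ raises $N$, so $\tau=\tau'$.

Finally, exact leading terms of a deformation can be removed one after another.
Unless the deformation is trivial this ends with a leading term of nonzero class,
and that class is (\ref{leading}). With (\ref{H12}) and Result \ref{rred} this proves
\begin{result}\label{rclass}
On generic flows every nontrivial deformation of the perfect fluid bracket is equivalent to one of the form
\be
\{F_1,F_2\}_0+\ep^k\int\rho\,\varphi(s,q)\,(a_1b_2-a_2b_1)+O(\ep^{k+1}),
\label{normal}
\ee
with $k\ge1$ and $\varphi\not\equiv0$ unique. Every such $k$ and $\varphi$ occur.
If $\varphi$ has no zero in $\Sigma$, the deformations beginning with (\ref{normal})
are classified to all orders by one real series $\tau(\ep)$ without constant term, and every such series occurs.
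The class $\tau=0$ is that of the explicit bracket (\ref{Pg}), (\ref{sol}) with $\Phi=\ep^k\varphi$.
\end{result}

\section{Fluids which conserve particle number and entropy}\label{rigid}
The total particle number is $Z_1=\int\rho$ and the total entropy is $Z_s=\int\varsigma$.
Say that $Z_C$ {\it persists} if some local series $Z_C+O(\ep)$ is a Casimir of the deformed bracket.
This property is unchanged by equivalence, and every $Z_C$ persists in a trivial deformation.

Suppose that $Z_C$ persists in the deformation (\ref{normal}), and take the bracket of its series with any $Z_B$.
As $Z_B$ is a Casimir of $P_0$, the corrections to $Z_C$ do not contribute at order $\ep^k$.
Hence $[C,B]_\varphi=0$ for all $B$.
For $C=1$, (\ref{plane}) gives $q^2(w,B)=0$, so $w=\varphi/q$ is constant.
For $C=s$ it then gives $3q^2wB_q=0$, so $\varphi=0$. This proves
\begin{result}\label{rrigid}
On generic flows a deformation of the perfect fluid bracket is trivial
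if and only if both the total particle number and the total entropy persist as Casimirs.
\end{result}
After a change of fields such a fluid has the bracket (\ref{P0}),
however many derivatives its Hamiltonian density $\Hm$ contains.
Locally its equations then follow from the Clebsch Lagrangian
\be
-\rho\,(\p_t\sigma+\theta\,\p_ts+\eta\,\p_ty)-\Hm,
\ee
whose Clebsch momenta and constraints are (\ref{mom}).
This extends to every order the coincidence of constraints found in \cite{roberts},
and it does so without assuming a Lagrangian at the start.

\section{Conclusion}
In \S\ref{pf} the perfect fluid bracket was obtained from the Clebsch momenta.
In \S\ref{explicit} a bracket between particle number and entropy was added,
and the Jacobi identity became (\ref{burgers}), which has a solution for every $\Phi(s,q)$.
In \S\ref{cov} these solutions gave the covariant fluids (\ref{coveq}).
Their particle creation is Hamiltonian rather than dissipative,
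and nothing is claimed about their initial value problem or their quantization.
In \S\ref{generic} and \S\ref{coh} the choice of $q$ as a potential gave the Poisson cohomology (\ref{H12}).
In \S\ref{general} and \S\ref{lie} deformations were reduced to Lie brackets on a plane and classified.
This classification is formal and is for generic flows.
It does not decide whether the classes with $\tau\ne0$ extend to points where $q$ or $ds\w dq$ vanishes,
nor whether such points carry further invariants.
Across zeros of $\varphi$ it gives the leading term and the reduction to the plane, but no normal form.
In \S\ref{rigid} the perfect fluid bracket was shown to survive, on generic flows,
exactly when particle number and entropy both remain Casimirs.

\end{document}
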